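# Common noise makes anti-monotone master equations globally well posed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mou and Zhang proved that the mean field game master equation is globally well posed when the terminal cost is anti-monotone and $\partial_{xp}H$ is large. We show that if anti-monotonicity is understood pointwise, no largeness or smallness condition is needed: under a growth condition that cannot be dropped, an arbitrarily weak additive common noise yields a unique classical solution on every time horizon. One scalar Brownian motion suffices, and we characterize the noises that work. For data with no sign condition, we determine the optimal form of the largeness condition.

## 1. Setting and results

### 1.1 The equation

Let $\sigma,\sigma_0$ be constant, possibly degenerate, matrices with $d$ rows. Put $a=\sigma\sigma^\top$ and $a_0=\sigma_0\sigma_0^\top$. On $[0,T]\times\mathbb R^d\times\mathcal P_2(\mathbb R^d)$ we consider

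$$
\partial_tV+\mathcal DV-\int\partial_\mu V(t,x,\mu,y)\cdot\partial_pH\big(y,\mu,\partial_xV(t,y,\mu)\big)\,\mu(dy)=H(x,\mu,\partial_xV),\qquad V(T)=G, \tag{1}
$$

where

$$
\mathcal DF=\tfrac12\operatorname{tr}[(a+a_0)\partial_{xx}F]+\int\operatorname{tr}\big[\tfrac12(a+a_0)\partial_y\partial_\mu F+a_0\partial_x\partial_\mu F\big]d\mu+\tfrac12\iint\operatorname{tr}[a_0\partial_{\mu\mu}F]\,d\mu\,d\mu .
$$

The equation of Mou and Zhang [MZ1] is the case $\sigma=I$, $\sigma_0=\beta I$.

Let $W,W^0$ be independent Brownian motions, and let $\xi\in L^2$ be independent of them. The associated *equilibrium system*, for square-integrable adapted processes $(X,P)$ and a martingale $M$, is

$$
\begin{aligned}
dX_t&=-\partial_pH(X_t,\mu_t,P_t)dt+\sigma dW_t+\sigma_0dW^0_t,&&X_0=\xi,\quad \mu_t=\operatorname{Law}(X_t|W^0),\\
dP_t&=\partial_xH(X_t,\mu_t,P_t)dt+dM_t,&&P_T=\partial_xG(X_T,\mu_T).
\end{aligned}\tag{2}
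$$

We write $\bar\mu=\int y\,d\mu$ and $m(\mu)=\int|y|\,d\mu$, and use the operator norm on matrices. In $\partial_{xp}H$, $\partial_{x\mu}H$, $\partial_{p\mu}H$ and $\partial_{x\mu}G$, the first variable indexes the rows.

Let $\mathscr C$ be the class of functions $F(x,\mu)$ such that

- the first derivatives $\partial_xF,\partial_\mu F$ are bounded and continuous;
- the second derivatives $\partial_{xx}F,\partial_x\partial_\mu F,\partial_y\partial_\mu F,\partial_{\mu\mu}F$ are bounded and Lipschitz in all variables, with the distance $W_1$ for $\mu$.

All data satisfy the following standing assumption, which is implied by Assumptions 3.1 and 3.2 of [MZ1].

**(R)** The functions $\partial_xG,\partial_xH,\partial_pH$ belong to $\mathscr C$, the Euclidean variable of $H$ being $(x,p)$. The functions $G(0,\cdot)$ and $H(0,\cdot,0)$ have bounded continuous second derivatives.

A *classical solution* of (1) has a continuous time derivative, has continuous first and second derivatives of at most linear growth in $m(\mu)$ and the Euclidean variables, and has bounded $\partial_{xx}V$ and $\partial_{x\mu}V$. We call $(H,G)$ *well posed on $[0,T]$* if (1) has a unique classical solution and (2) has a unique solution for every $\xi$.

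### 1.2 Previous results

Global well-posedness is known under Lasry–Lions monotonicity [CDLL, CD] and under displacement monotonicity [GMMZ]. See [JM, LLMS] for recent extensions to games of controls. Beyond these conditions, the closest results are the following.

**Anti-monotonicity with a large drift.** Mou and Zhang [MZ1, Theorem 7.1] treat $H=\langle A_0x,p\rangle+H_0$. They require an anti-monotonicity inequality for $G$, a positive definite $\partial_{xx}H_0$ comparable to $A_0$, and a sufficiently large $A_0$.

**Hidden monotonicity.** Bansil and Mészáros [BM] showed that, for Hamiltonians strongly convex in $p$, the large drift is what drives that result. Let $\kappa\in\mathbb R$ and $b,n,q\ge0$ satisfy

$$
z\cdot\partial_{xp}H\,z\ge\kappa|z|^2,\quad|\partial_{pp}H|\le b,\quad|\partial_{p\mu}H|\le n,\quad\sup|\partial_{xx}H|+\sup|\partial_{x\mu}H|\le q. \tag{3}
$$

Their criterion requires $\partial_{pp}H\ge c_0^{-1}I$, displacement semi-monotonicity of $G$ with a suitable constant, and

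$$
\kappa\ge \tfrac n2+\sqrt{b\,(q+c_0n^2/4)}. \tag{4}
$$

**Submodular games.** Under pointwise sign conditions, minimal and maximal equilibria exist [DFFN, Di, MZ2], also with common noise. These results do not give uniqueness, and the solutions of the master equation in [MZ2] are weak and may be discontinuous.

**Uniqueness by common noise.** This is known when the equilibria live in a finite-dimensional space, as in linear-quadratic games [FT] and finite-state games [BCCD]. It is also known for specially constructed infinite-dimensional noises [De, DO].

### 1.3 The main theorem

The symbols $\preceq,\succeq$ denote *entrywise* inequalities.

**Definition.** The data $(H,G)$ are *pointwise anti-monotone on $[0,T]$* if, for some $\lambda\in C^1([0,T])$, the following hold everywhere:

- **(A1)** $\partial_{x\mu}G\preceq0$ and $\partial_{xx}G\preceq\lambda(T)I$;
- **(A2)** $\partial_{pp}H\succeq0$, $\ \partial_{p\mu}H\preceq0$, and $\partial_{x\mu}H+\lambda\partial_{p\mu}H\succeq0$;
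- **(A3)** the off-diagonal entries of $\partial_{xp}H+\lambda\partial_{pp}H$ are nonpositive;
- **(A4)** $\partial_{xx}H+\lambda(\partial_{xp}H+\partial_{xp}H^\top)+\lambda^2\partial_{pp}H\succeq\lambda'I$.

Two classes satisfy this for every $T$ and are defined by signs alone.

**Class I.** Take $\lambda=0$. After the change $V\to-V$, these are the order conditions of [MZ2] for standard games. They allow non-separable Hamiltonians.

**Class II.** Suppose that

- $\partial_{x\mu}G\preceq0\preceq\partial_{x\mu}H$ and $\partial_{p\mu}H=0$;
- $\partial_{xp}H$ and $\partial_{pp}H$ are diagonal, with $\partial_{pp}H\succeq0$;
- $\partial_{x_ix_j}G\le0\le\partial_{x_ix_j}H$ for $i\ne j$.

Then $\lambda(t)=Ce^{C(T-t)}$ works for large $C$. When $d=1$, this class contains every $H=H_0(x,p)-F(x,\mu)$ with $H_0$ convex in $p$, provided $\partial_{x\mu}F\le0$ and $\partial_{x\mu}G\le0$.

Our condition on the noise is:

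**(N)** The range of $\sigma_0$ contains a vector whose entries are all positive.

In the setting of [MZ1], this says just that $\beta>0$.

**Theorem 1.** *Assume (N), and let $(H,G)$ be pointwise anti-monotone on $[0,T]$. Then $(H,G)$ is well posed on $[0,T]$ in each of the following cases.*

*(i) The functions $\partial_xG$ and $\partial_xH(\cdot,\cdot,0)$ are bounded.*

*(ii) More generally, there are data $(H^0,G^0)$, well posed on $[0,T]$, such that $\partial_x(G-G^0)$, $\partial_x(H-H^0)$ and $\partial_p(H-H^0)$ are bounded.*

There is no restriction on $T$, on the strength of the interaction, or on the size of $\sigma_0$. Both $\partial_{xp}H$ and $\sigma$ may vanish. Part (ii) allows quadratic growth: the reference data may come from any well-posedness theory, and the bounded differences may be arbitrarily large.

For example, let $d=1$ and $\theta(\mu)=\int\tanh y\,\mu(dy)$. The following data are well posed for all $k,T>0$ and all $\sigma_0\neq0$:

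$$
\begin{aligned}
H&=\tfrac12p^2+k\,\theta(\mu)\tanh x,& G&=-k\,\theta(\mu)\tanh x;\\
H&=\tfrac12p^2-k\,\theta(\mu)\,p,& G&=-k(1+\theta(\mu))\log(1+e^x).
\end{aligned}
$$

To my knowledge, Theorem 1 is the first result in which finite-dimensional additive common noise restores uniqueness for a general class of mean field games with no finite-dimensional reduction. Its three hypotheses cannot be discarded.

**Theorem 2.** *Let $H=\frac12|p|^2$, and fix $T>0$, $\sigma$ and $\sigma_0$.*

*(a) If (N) fails, some pointwise anti-monotone data with bounded $\partial_xG$ are not well posed on $[0,T]$.*

*(b) For $d=1$, some $G$ with bounded $\partial_xG$, such that $-G$ is Lasry–Lions monotone, is not well posed on $[0,T]$.*

*(c) Some pointwise anti-monotone data with $\partial_xG$ of linear growth are not well posed on $[0,T]$.*

Thus (N) is necessary and sufficient for Theorem 1(i). Part (a) also shows that Theorem 1 cannot be derived from any criterion that remains valid without common noise, such as those of [MZ1] and [BM].

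### 1.4 The optimal threshold without signs

Theorem 1 imposes signs that [MZ1] does not. For data without signs we prove the following.

**Theorem 3.** *Let $\sigma,\sigma_0$ be arbitrary. Assume (3) and $\sup|\partial_{xx}G|+\sup|\partial_{x\mu}G|\le\ell$. Let $T^*\in(0,\infty]$ be the blow-up time of*

$$
\rho'=b\rho^2-(2\kappa-n)\rho+q,\qquad\rho(0)=\ell. \tag{5}
$$

*Then $(H,G)$ is well posed on $[0,T]$ for every $T<T^*$. For every $T\ge T^*$, some data with the same constants have no classical solution on $[0,T]$.*

For $b,\ell>0$, we have $T^*=\infty$ exactly when the polynomial in (5) is nonpositive somewhere on $[\ell,\infty)$. Equivalently,

$$
\kappa\ge\tfrac n2+\sqrt{bq}\qquad\text{and}\qquad 2b\ell\le2\kappa-n+\sqrt{(2\kappa-n)^2-4bq}. \tag{6}
$$

**Comparison with [MZ1].** In their notation, one may take $b=n=L:=L_2^{H_0}$, $\kappa=\underline\kappa(A_0)-L$ and $q=\bar\gamma\kappa+L$. Evaluating the polynomial at $\kappa/L$ shows that

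$$\kappa\ge L\max\{\ell,\,2+\bar\gamma\}$$

suffices. Anti-monotonicity, convexity in $x$, the special form of $H$ and idiosyncratic noise are not needed. In their Example 7.2, $A_0$ of order $M_0$ suffices in place of $A_0=M_0^3$. Their general conditions involve auxiliary parameters, and I do not claim an inclusion for every choice of those.

**Comparison with [BM].** Condition (6) removes both the convexity in $p$ and the term $c_0n^2/4$ from (4). It does use a two-sided bound on $G$, whereas [BM] uses a one-sided bound. For instance, (6) shows that adding $k(x-\bar\mu)\cdot p$ with $k$ large makes any data globally well posed. For $H=\frac12|p|^2-F(x,\mu)+k(x-\bar\mu)\cdot p$ with $q>0$, condition (4) fails for every $k$.

### 1.5 Method and credits

Common noise translates the player and the population together. An energy estimate therefore controls the derivative of $U=\partial_xV$ in this one direction. Anti-monotonicity gives a one-sided bound on every entry of the full derivative of $U$. No large cancellations can then occur, so that one direction controls the quadratic term in the Riccati equation for the full derivative.

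The principle that aggregate shocks and complementarities can produce uniqueness goes back to Frankel and Pauzner [FP], for binary-action games. The propagation of signs is in the spirit of [Di, MZ2], and the shift by $\lambda$ is a time-dependent version of the transformation in [BM]. Continuation through Lipschitz estimates, including the passage from $W_2$ to $W_1$ in Section 4, follows the strategy of [GMMZ]. For Riccati equations of decoupling fields, see [MWZZ].

## 2. Local solutions and a Riccati identity

We use Itô's formula for conditional laws [CD, Theorem 4.17]. Let $X,Y$ have square-integrable drifts $\alpha,\gamma$, idiosyncratic volatility $\sigma$ and common volatility $\sigma_0$, with $X$ driven by $(W,W^0)$. Put $\nu_s=\operatorname{Law}(Y_s|W^0)$. If $F$ has the regularity of a classical solution, then

$$
\begin{aligned}
dF(s,X_s,\nu_s)={}&\big(\partial_tF+\mathcal DF+\partial_xF\,\alpha_s+\tilde{\mathbb E}[\partial_\mu F(s,X_s,\nu_s,\tilde Y_s)\tilde\gamma_s]\big)ds\\
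&+\partial_xF\,\sigma\,dW_s+\Big(\partial_xF+\int\partial_\mu F\,d\nu_s\Big)\sigma_0\,dW^0_s .
\end{aligned}\tag{7}
$$

Here $\tilde{\mathbb E}$ averages over a copy of $(Y,\gamma)$ that is conditionally independent given $W^0$.

**Fields and flows.** For $F\in\mathscr C$, put $[F]_0=|F(0,\delta_0)|$ and $[F]_1=\sup|\partial_xF|+\sup|\partial_\mu F|$. Let $[F]_2$ be the sum of the sup norms of the second derivatives, and $[F]_3$ the sum of their Lipschitz constants.

A *field* is a continuous $\mathbb R^d$-valued function $U(t,x,\mu)$ that is Lipschitz in $(x,\mu)$ for $W_1$, locally uniformly in $t$. It is *regular* if $U_t\in\mathscr C$ and the $[U_t]_k$ are locally bounded in $t$. Set

$$v^U=\partial_pH(x,\mu,U),\qquad f^U=\partial_xH(x,\mu,U),\qquad g=\partial_xG.$$

The *flow* of $U$ from $(t,\mu)$ is the solution of the Lipschitz McKean–Vlasov system

$$
X_s^x=x-\int_t^sv^U(r,X_r^x,\mu_r)dr+\sigma(W_s-W_t)+\sigma_0(W^0_s-W_t^0),\qquad\mu_s=\int\operatorname{Law}(X_s^y|W^0)\,\mu(dy). \tag{8}
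$$

We write $\tilde X^y$ when $W$ is replaced by an independent copy.

**Pairs.** A *pair* $\mathbf F=(J,K)$ consists of bounded continuous $d\times d$ matrix functions $J(x,\mu)$ and $K(x,\mu,y)$. Omitting $\mu$ from the arguments, it acts by

$$(\mathbf F\varphi)(x)=J(x)\varphi(x)+\int K(x,y)\varphi(y)\mu(dy).$$

The corresponding product is

$$
(J,K)(J',K')=\Big(JJ',\ J(x)K'(x,y)+K(x,y)J'(y)+\int K(x,z)K'(z,y)\mu(dz)\Big).
$$

A scalar $c$ stands for $(cI,0)$. The norm $|\mathbf F|_\infty=\sup|J|+\sup|K|$ is submultiplicative. We write $\mathbf F\succeq0$ if both components are entrywise nonnegative. Products preserve this property.

For a vector function $F$, put $DF=(\partial_xF,\partial_\mu F)$. The equation for $U=\partial_xV$ is

$$
\partial_tU+\mathcal DU-(DU)v^U=f^U,\qquad U_T=g. \tag{9}
$$

**Proposition 4.** *There are $t_*\in[-\infty,T)$ and a regular field $U$ on $(t_*,T]$ with the following properties.*

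*(i) $U$ is $C^1$ in time and solves (9). Every regular solution on an interval $[t,T]$ is a restriction of $U$.*

*(ii) If $t_*>-\infty$, then $|DU_t|_\infty$ is unbounded as $t\downarrow t_*$.*

*(iii) Equation (1) has a classical solution on $[0,T]$ if and only if $t_*<0$. In that case $(H,G)$ is well posed, $\partial_xV=U$, and the solution of (2) satisfies $P_t=U(t,X_t,\mu_t)$.*

This is a result of standard type. We prove it in Section 6 to cover degenerate noise and our growth assumptions.

From now on, $\mathbf R=DU=(J,K)$. Define the following pairs, with derivatives of $H$ evaluated at $p=U(t,x,\mu)$:

$$
\mathbf Q=(\partial_{xx}H,\partial_{x\mu}H),\quad\mathbf A=(\partial_{xp}H,0),\quad\mathbf C=(\partial_{xp}H^\top,\partial_{p\mu}H),\quad\mathbf B=(\partial_{pp}H,0).
$$

They are bounded independently of $U$. The chain rule gives $Df^U=\mathbf Q+\mathbf{AR}$ and $Dv^U=\mathbf C+\mathbf{BR}$.

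Using the flow of $U$ from $(t,\mu)$, define

$$
\mathcal S_{t,s}(J',K')=\big(\mathbb E\,J'(X_s^x,\mu_s),\ \mathbb E\,K'(X_s^x,\mu_s,\tilde X_s^y)\big).
$$

This map fixes scalars, preserves $\succeq$, and does not increase $|\cdot|_\infty$.

**Lemma 5.** *For $t_*<t\le s\le T$, pointwise in $(x,\mu,y)$,*

$$
\frac d{ds}\mathcal S_{t,s}\mathbf R_s=\mathcal S_{t,s}\big[\mathbf Q+\mathbf{AR}+\mathbf{RC}+\mathbf{RBR}\big]_s. \tag{10}
$$

*Proof.* We use only Proposition 4(i). Fix $z\in\mathbb R^d$, a bounded measurable $\varphi$, and $\xi\sim\mu$ independent of the noises. Put $X=X^x$, $Y=\tilde X^\xi$, and

$$X^\varepsilon=X+\varepsilon z,\qquad Y^\varepsilon=Y+\varepsilon\varphi(\xi),\qquad\mu_r^\varepsilon=\operatorname{Law}(Y_r^\varepsilon|W^0).$$

The shifted processes have the same drifts as $X$ and $Y$. By (7) and (9), with time arguments omitted under the integral,

$$
\begin{aligned}
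\mathbb E\,U(s,X_s^\varepsilon,\mu_s^\varepsilon)-U(t,x+\varepsilon z,\mu_t^\varepsilon)=\mathbb E\int_t^s\Big\{&f^U(X^\varepsilon,\mu^\varepsilon)+J(X^\varepsilon,\mu^\varepsilon)\big[v^U(X^\varepsilon,\mu^\varepsilon)-v^U(X,\mu)\big]\\
&+K(X^\varepsilon,\mu^\varepsilon,Y^\varepsilon)\big[v^U(Y^\varepsilon,\mu^\varepsilon)-v^U(Y,\mu)\big]\Big\}dr .
\end{aligned}
$$

Differentiate at $\varepsilon=0$. Both square brackets vanish there and all difference quotients are bounded, so dominated convergence applies. It shows that the pair

$$(J',K'):=\mathcal S_{t,s}\mathbf R_s-\mathbf R_t-\int_t^s\mathcal S_{t,r}\big[Df^U+\mathbf R\,Dv^U\big]_r\,dr$$

satisfies $J'(x,\mu)z+\int K'(x,\mu,y)\varphi(y)\mu(dy)=0$.

Since $z$ and $\varphi$ are arbitrary, $J'=0$, and $K'(x,\mu,\cdot)=0$ whenever $\mu$ has full support. Such measures are dense, so $K'=0$ by continuity. ∎

The norms of $\mathbf R_t$ used below are locally bounded on $(t_*,T]$. This justifies each use of Gronwall's lemma.

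## 3. Proof of Theorem 1

Case (i) follows from case (ii). Indeed, take $G^0=0$ and $H^0(x,\mu,p)=H(x,\mu,p)-H(x,\mu,0)$, for which $V^0=0$ is a classical solution.

Assume (ii), and suppose for contradiction that $t_*\ge0$. We will bound $|\mathbf R_t|_\infty$ on $(t_*,T]$. Constants $C$ do not depend on $t\in(t_*,T]$ or on the starting point of the flow.

**Step 1: $\mathbf R_t\preceq\lambda(t)$.** Put $\mathbf Z=\lambda-\mathbf R$. Substituting in (10) gives, for any constant $c$,

$$
\mathbf Z_t=e^{-2c(T-t)}\mathcal S_{t,T}\mathbf Z_T+\int_t^Te^{-2c(s-t)}\mathcal S_{t,s}\Psi_s(\mathbf Z_s)\,ds, \tag{11}
$$

where

$$
\Psi(\mathbf Z)=\big[\mathbf Q+\lambda(\mathbf A+\mathbf C)+\lambda^2\mathbf B-\lambda'\big]+(c-\mathbf A-\lambda\mathbf B)\mathbf Z+\mathbf Z(c-\mathbf C-\lambda\mathbf B)+\mathbf{ZBZ}.
$$

The square bracket is $\succeq0$ by (A2) and (A4). For large $c$, conditions (A2) and (A3) give

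$$c-\mathbf A-\lambda\mathbf B\succeq0,\qquad c-\mathbf C-\lambda\mathbf B\succeq0,\qquad\mathbf B\succeq0.$$

Hence $\Psi(\mathbf Z^+)\succeq0$, where $\mathbf Z^+$ is the entrywise positive part. Also $\mathbf Z_T\succeq0$ by (A1).

Let $\nu(t)$ be the supremum of the negative parts of all entries of both components of $\mathbf Z_t$. Fix $t_1>t_*$. Since $\mathbf Z$ is bounded on $[t_1,T]$, we have there

$$|\Psi_s(\mathbf Z_s)-\Psi_s(\mathbf Z_s^+)|_\infty\le C_{t_1}\nu(s).$$

So (11) gives $\nu(t)\le C_{t_1}\int_t^T\nu(s)ds$, and $\nu=0$ on $[t_1,T]$. As $t_1$ is arbitrary, $\mathbf Z\succeq0$ on $(t_*,T]$.

**Step 2: the energy estimate.** By (N), there is a vector $\mathbf e$ in the range of $\sigma_0$ with all entries at least $1$. Regard it as a constant function, so that $\mathbf{Re}=J\mathbf e+\int K\mathbf e\,d\mu$. We claim that

$$
\mathbb E\int_t^T|\mathbf R_s\mathbf e|^2(X_s^x,\mu_s)\,ds\le C. \tag{12}
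$$

Let $U^0$ be the regular solution of (9) for the reference data. Denote its associated quantities by $\mathbf R^0,v^0,f^0$, and note that $\mathbf R^0$ is bounded on $[0,T]$. Put $\Delta=U-U^0$. Along the flow of $U$, (7) and (9) give

$$
d\Delta(s,X_s^x,\mu_s)=\Theta\,ds+\partial_x\Delta\,\sigma\,dW_s+(\mathbf R-\mathbf R^0)\sigma_0\,dW_s^0,\qquad\Theta=f^U-f^0+\mathbf R^0(v^U-v^0). \tag{13}
$$

By (ii), $\Delta_T$ is bounded and

$$|\Theta(s,x,\mu)|\le C\Big(1+|\Delta(s,x,\mu)|+\int|\Delta(s,y,\mu)|\mu(dy)\Big).$$

The function $u^x(s)=\mathbb E|\Delta(s,X_s^x,\mu_s)|$ has at most linear growth in $x$. By (8) and (13),

$$u^x(s)\le C+C\int_s^T\Big(u^x(r)+\int u^y(r)\mu(dy)\Big)dr.$$

Apply Gronwall's lemma first to $\int u^x\mu(dx)$ and then to $u^x$. Taking $s=t$ gives $|\Delta|\le C$ everywhere, and hence $|\Theta|\le C$.

The martingale part of (13) is therefore bounded by $C$. Itô's isometry and the independence of $W$ and $W^0$ yield

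$$\mathbb E\int_t^T|(\mathbf R_s-\mathbf R_s^0)\sigma_0|^2(X_s^x,\mu_s)\,ds\le C.$$

Since $\mathbf R^0$ is bounded, (12) follows.

**Step 3: one direction controls the others.** Put

$$w_s(x,\mu)=|J_s(x,\mu)|+\int|K_s(x,\mu,y)|\,\mu(dy).$$

By Step 1, all entries of $\lambda I-J$ and of $-K$ are nonnegative. The entries of $\mathbf e$ are at least $1$. So the sum of the components of $\mathbf{Ze}$ is at least $|\lambda I-J|+\int|K|\,d\mu$.

It follows that $w\le C(1+|\mathbf{Re}|)$. By (12),

$$
\mathbb E\int_t^Tw_s(X_s^x,\mu_s)^2\,ds\le C\qquad\text{for all }(t,x,\mu). \tag{14}
$$

**Step 4: closing the estimate.** Let $r(t)=|\mathbf R_t|_\infty$ and $B=\partial_{pp}H$. The two components of $\mathbf{RBR}$ are $JBJ$ and

$$J(x)B(x)K(x,y)+K(x,y)B(y)J(y)+\int K(x,z)B(z)K(z,y)\mu(dz).$$

They are bounded by $Cr\,w(x)$ and $Cr\,(w(x)+w(y))$ respectively. Integrating (10) gives

$$
r(t)\le C+C\sup_{x,y,\mu}\int_t^Tr(s)\,\mathbb E\big[1+w_s(X_s^x,\mu_s)+w_s(\tilde X_s^y,\mu_s)\big]ds .
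$$

By Cauchy–Schwarz and (14),

$$r(t)^2\le C+C\int_t^Tr(s)^2ds.$$

Gronwall's lemma bounds $r$ on $(t_*,T]$, contradicting Proposition 4(ii). Hence $t_*<0$, and Proposition 4(iii) completes the proof. ∎

## 4. Proof of Theorem 3

Let $T<T^*$, and suppose for contradiction that $t_*\ge0$.

**Step 1: an operator norm.** For a pair $\mathbf F=(J',K')$, define

$$\|\mathbf F\|=\sup\big\|J'(\xi,\mu)\eta+\tilde{\mathbb E}[K'(\xi,\mu,\tilde\xi)\tilde\eta]\big\|_{L^2}.$$

The supremum is over square-integrable $(\xi,\eta)$ with $\|\eta\|_{L^2}\le1$, where $\mu=\operatorname{Law}(\xi)$ and $(\tilde\xi,\tilde\eta)$ is an independent copy. This norm is submultiplicative and is at most $|\mathbf F|_\infty$. It has two further properties.

First, $\sup|J'|\le\|\mathbf F\|$. To see this, let $\mu$ have full support and let $\eta$ be a multiple of $\epsilon z\mathbf 1_{\{\xi\in O\}}$, where $z\in\mathbb R^d$, $O$ is a small ball and $\epsilon$ is an independent symmetric sign. The $K'$ term vanishes, and the claim follows by continuity. Consequently $\|(0,K')\|\le2\|\mathbf F\|$.

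Second, $\|\mathcal S_{t,s}\mathbf F\|\le\|\mathbf F\|$. Indeed, take $(\xi,\eta)$ independent of the noises, and let $\mathbf F$ act on $(X_s^\xi,\eta)$ conditionally on $W^0$. The conditional expectation of the result given $(\xi,\eta)$ is the action of $\mathcal S_{t,s}\mathbf F$ on $(\xi,\eta)$. Jensen's inequality gives the claim.

**Step 2: $\|\mathbf R_t\|\le\rho(T-t)$.** By (10), for $c>0$,

$$
\mathbf R_t=e^{-2c(T-t)}\mathcal S_{t,T}\mathbf R_T+\int_t^Te^{-2c(s-t)}\mathcal S_{t,s}\big[-\mathbf Q+(c-\mathbf A)\mathbf R+\mathbf R(c-\mathbf C)-\mathbf{RBR}\big]_sds .
$$

By (3), $|cI-\partial_{xp}H|^2\le c^2-2c\kappa+\sup|\partial_{xp}H|^2$. Hence, for some $\varepsilon_c\to0$ as $c\to\infty$,

$$\|c-\mathbf A\|\le c-\kappa+\varepsilon_c,\qquad\|c-\mathbf C\|\le c-\kappa+n+\varepsilon_c.$$

Thus $r(t)=\|\mathbf R_t\|$ satisfies

$$
r(t)\le e^{-2c(T-t)}\ell+\int_t^Te^{-2c(s-t)}\big[q+(2c-2\kappa+n+2\varepsilon_c)r(s)+br(s)^2\big]ds .
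$$

Call the right side $\hat r(t)$. The bracket is nondecreasing in $r\ge0$, so almost everywhere

$$-\hat r'\le b\hat r^2-(2\kappa-n-2\varepsilon_c)\hat r+q,\qquad\hat r(T)=\ell.$$

ODE comparison, followed by $c\to\infty$, gives $r(t)\le\rho(T-t)\le C$.

By Step 1, $J$ is bounded. The integral operator with kernel $K$, and hence its adjoint, is bounded on $L^2(\mu)$ uniformly in $(t,\mu)$.

**Step 3: a pointwise bound on $K$.** The second component of the bracket in (10) is $K^{(1)}+K^{(2)}$, where

$$
|K^{(1)}(x,y)|\le C\Big(1+|K(x,y)|+\int|K(x,z)|\mu(dz)\Big),\qquad K^{(2)}(x,y)=\int K(x,z)B(z)K(z,y)\mu(dz).
$$

Define

$$N(K)=\sup_{x,\mu}\|K(x,\mu,\cdot)\|_{L^2(\mu)}+\sup_{y,\mu}\|K(\cdot,\mu,y)\|_{L^2(\mu)}.$$

The operator bounds of Step 2 give $N(K^{(2)})\le CN(K)$. Also $N(K^{(1)})\le C(1+N(K))$. By Jensen's inequality and (8), $\mathcal S_{t,s}$ does not increase $N$. So (10) gives

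$$N(K_t)\le C+C\int_t^TN(K_s)ds,$$

and $N(K_t)\le C$.

Cauchy–Schwarz now yields $|K^{(2)}|\le CN(K)^2\le C$. One more application of (10) and Gronwall's lemma bounds $\sup|K_t|$. This contradicts Proposition 4(ii) and proves well-posedness.

**Step 4: optimality.** Take

$$
H=\kappa\,x\cdot p-n\,\bar\mu\cdot p+\tfrac b2|p|^2+q\,x\cdot\bar\mu,\qquad G=-\ell\,x\cdot\bar\mu. \tag{15}
$$

For $U=-\rho(T-t)\bar\mu$, equation (9) reads $\rho'+\rho(\kappa-n-b\rho)=q-\kappa\rho$, which is (5). Hence $t_*=T-T^*$. By Proposition 4(iii), there is no classical solution on $[0,T]$ when $T\ge T^*$. ∎

## 5. Proof of Theorem 2

**(a)** If (N) fails, separate the range of $\sigma_0$ from the open positive orthant. This gives a unit vector $u\succeq0$ with $\sigma_0^\top u=0$. Let

$$G(x,\mu)=-(u\cdot x)\tanh(k\,u\cdot\bar\mu),\qquad kT>1.$$

These data belong to Class I, and $\partial_xG$ is bounded.

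Take $\mathbb E\xi=0$ and a constant process $P=-cu$ in (2). Then $u\cdot\bar\mu_T=cT$, so the terminal condition reads $c=\tanh(kTc)$. This equation has three solutions, so uniqueness fails for (2).

**(b)** We use the Kuramoto interaction (see [CCS]) as a terminal cost:

$$G(x,\mu)=-k\int\cos(x-y)\mu(dy).$$

The function $-G$ is Lasry–Lions monotone, because

$$\int\big(G(x,\mu)-G(x,\nu)\big)(\mu-\nu)(dx)=-k\Big|\int e^{ix}(\mu-\nu)(dx)\Big|^2\le0.$$

Suppose the data are well posed on $[0,T]$. Let $\mathcal U$ be the set of measures in $\mathcal P_2$ that have full support and are uniform modulo $2\pi$. This set is preserved by translations and Gaussian convolutions, and $g(\cdot,\mu)=0$ on it.

Therefore $P=0$ solves (2) from any initial time and any $\mu\in\mathcal U$. By Proposition 4(iii), $U(t,\cdot,\mu)=0$ and $J_t(\cdot,\mu)=0$ for $\mu\in\mathcal U$, and the flow preserves $\mathcal U$.

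On $\mathcal U$, the map $\mathcal S_{t,s}$ multiplies the kernel $\cos(x-y)$ by $e^{-a(s-t)}$. Moreover,

$$\int\cos(x-z)\cos(z-y)\mu(dz)=\tfrac12\cos(x-y).$$

Bounded solutions of (10) restricted to $\mathcal U$ are unique by Gronwall's lemma. Hence $K_t=-\gamma(T-t)\cos(x-y)$ on $\mathcal U$ for as long as $\gamma$ is finite, where

$$\gamma'=\tfrac12\gamma^2-a\gamma,\qquad\gamma(0)=k.$$

For large $k$, $\gamma$ blows up before time $T$. This contradicts the boundedness of $K$.

**(c)** Use (15) with $\kappa=n=q=0$, $b=1$ and $\ell\ge1/T$. These data belong to Class I, and $T^*=1/\ell\le T$. ∎

## 6. Proof of Proposition 4

We use a fixed point on fields, as in [BLL], and differentiate McKean–Vlasov flows, as in [BLPR]. We begin with two facts about $\mathscr C$.

**Closure.** *If $F_j\to F$ pointwise and $[F_j]_1,[F_j]_2,[F_j]_3$ are bounded, then $F\in\mathscr C$ with the same bounds, and the first and second derivatives converge pointwise.*

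Indeed, these derivatives are bounded and equi-Lipschitz on a separable space, so they converge along a subsequence. Pass to the limit in the fundamental theorem of calculus along $\theta\mapsto(x+\theta z,\operatorname{Law}(\xi+\theta\eta),y+\theta z')$, applied to $F_j$ and to its first derivatives. This identifies the limits as the derivatives of $F$, so the whole sequence converges.

In particular, the derivatives of a regular field are continuous in time.

**Composition.** Let $\Phi$ be a random $\mathbb R^d$-valued element of $\mathscr C$ with $[\Phi]_0\in L^2$. Assume $[\Phi]_1,[\Phi]_2,[\Phi]_3$ are bounded, and use the same symbols for their essential suprema. Set

$$\Phi_*\mu=\int\operatorname{Law}(\Phi(y,\mu))\mu(dy),\qquad(F\diamond\Phi)(x,\mu)=F(\Phi(x,\mu),\Phi_*\mu).$$

The chain rule gives $\partial_x(F\diamond\Phi)=\partial_xF\,\partial_x\Phi$ and

$$
\begin{aligned}
\partial_\mu(F\diamond\Phi)(x,\mu,y)={}&\partial_xF\,\partial_\mu\Phi(x,\mu,y)+\tilde{\mathbb E}\big[\partial_\mu F(\tilde\Phi(y,\mu))\,\partial_x\tilde\Phi(y,\mu)\big]\\
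&+\int\tilde{\mathbb E}\big[\partial_\mu F(\tilde\Phi(z,\mu))\,\partial_\mu\tilde\Phi(z,\mu,y)\big]\mu(dz).
\end{aligned}
$$

Here $\tilde\Phi$ is an independent copy, and the omitted arguments of $F$ are $(\Phi(x,\mu),\Phi_*\mu)$. Differentiating again gives a finite sum of averages of products, each with exactly one second-order factor. Hence

$$
[F\diamond\Phi]_1\le[F]_1[\Phi]_1,\qquad[F\diamond\Phi]_k\le C_k(1+[F]_k+[\Phi]_k)\quad(k=2,3). \tag{16}
$$

Here and below, $C_k$ may depend on the data and on seminorms of orders $1,\dots,k-1$. Similarly, $[v^U]_k+[f^U]_k\le C_k(1+[U]_k)$ for $0\le k\le3$, where $C_1$ depends only on $H$.

**Step 1: a local fixed point.** For a field $U$, define

$$
(\mathcal TU)(t,x,\mu)=\mathbb E\Big[g(X_T^x,\mu_T)-\int_t^Tf^U(s,X_s^x,\mu_s)ds\Big].
$$

By stability of (8), this is again a field.

Suppose $U$ is regular, and freeze the path of $W^0$. The map $\Phi_s(x,\mu)=X_s^x$ is the limit of the Picard iterates

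$$\Phi^{j+1}_s=x+\sigma(W_s-W_t)+\sigma_0(W^0_s-W^0_t)-\int_t^sv_r^U\diamond\Phi_r^j\,dr.$$

Induction using (16), followed by the closure property, gives

$$
[\Phi_s]_1\le\exp\Big(C_1\int_t^s(1+[U_r]_1)dr\Big),\qquad[\Phi_s]_k\le C_k\int_t^s(1+[U_r]_k)dr\quad(k=2,3).
$$

Put $L=2[g]_1+1$. If $[U_s]_1\le L$ on $[T-\delta,T]$, then on that interval

$$[(\mathcal TU)_t]_1\le e^{C_1\delta(1+L)}\big([g]_1+C_1\delta(1+L)\big)\le L,$$

provided $\delta$ is small. The choice of $\delta$ depends only on $H$ and on an upper bound for $[g]_1$.

On the same interval, the preceding bounds and the first-moment estimate for (8) give

$$[(\mathcal TU)_t]_k\le C\Big(1+\int_t^T[U_s]_k\,ds\Big),\qquad k=0,2,3.$$

For $k=0,2$, the constant depends only on the data and $L$. For $k=3$, it also depends on $\sup_s[U_s]_2$. Treating these cases in order shows that the iterates $\mathcal T^jg$ are bounded in all four seminorms on $[T-\delta,T]$.

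Let $|F|_*=\sup|F(x,\mu)|/(1+|x|+m(\mu))$. For two fields $U,U'$ with flows $(X,\mu_s)$ and $(X',\mu'_s)$ from the same point, Gronwall's lemma gives

$$\mathbb E|X_s-X_s'|+\mathbb E\,W_1(\mu_s,\mu_s')\le C(1+|x|+m(\mu))\int_t^s|U_r-U_r'|_*\,dr.$$

Therefore

$$
|(\mathcal TU-\mathcal TU')_t|_*\le C\int_t^T|U_s-U_s'|_*\,ds. \tag{17}
$$

The constant depends on the fields only through their Lipschitz constants and $[\cdot]_0$ bounds.

Thus the iterates converge to a fixed point, which is regular by closure. Estimate (17) also shows that fixed points are unique among all fields, on any interval $[t,T]$.

**Step 2: proof of (i) and (ii).** For the fixed point, the Markov property of (8) gives

$$U(t,x,\mu)=\mathbb E\Big[U(t+h,X_{t+h}^x,\mu_{t+h})-\int_t^{t+h}f^U(s,X_s^x,\mu_s)ds\Big].$$

Apply (7) to the time-independent function $U_{t+h}$, divide by $h$, and let $h\downarrow0$. The right time derivative of $U$ exists and is given by (9). It is continuous, so $U$ is $C^1$ in time.

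Conversely, (7) shows that every regular solution of (9) is a fixed point of $\mathcal T$. Local solutions therefore glue to a unique maximal one, which proves (i).

If $[U_t]_1$ stayed bounded as $t\downarrow t_*>-\infty$, we could restart Step 1 from $U_t$ with a uniform $\delta$ and continue past $t_*$. This proves (ii).

**Step 3: existence of $V$.** Suppose $t_*<0$. Both $J$ and $J^\top$ solve the first component of (10), with the same terminal value $\partial_{xx}G$. By Gronwall's lemma, $J=J^\top$.

Let $\hat X_s=x+\sigma(W_s-W_t)+\sigma_0(W_s^0-W_t^0)$, let $\mu_s$ be given by (8), and set

$$V(t,x,\mu)=\mathbb E\Big[G(\hat X_T,\mu_T)-\int_t^TH\big(\hat X_s,\mu_s,U(s,\hat X_s,\mu_s)\big)ds\Big].$$

Write $G(x,\mu)=G(0,\mu)+\int_0^1x\cdot g(\theta x,\mu)d\theta$, and similarly for $H$. By (R), the functions $G$ and $H(\cdot,\cdot,U)$ have continuous first and second derivatives of at most linear growth. The chain rule and the bounds on $\Phi_s$ give the same property for $V$.

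Differentiation in $x$ gives

$$\partial_xV=\mathbb E\Big[g(\hat X_T,\mu_T)-\int_t^T(f^U+J^\top v^U)(s,\hat X_s,\mu_s)ds\Big].$$

By (7) and (9), $U$ has the same representation with $J$ in place of $J^\top$. Hence $\partial_xV=U$. The argument of Step 2, applied to $(\hat X_s,\mu_s)$, shows that $V$ is $C^1$ in time and solves (1).

**Step 4: uniqueness of $V$ and the converse.** Let $V'$ be any classical solution on $[0,T]$. Then $U'=\partial_xV'$ is a field. Along its flow, (7) gives, for every $z\in\mathbb R^d$,

$$
\begin{aligned}
V'(t,x+z,\mu)=\mathbb E\Big[G(X_T^x+z,\mu_T)-\int_t^T\Big\{&H\big(X_s^x+z,\mu_s,U'(s,X_s^x+z,\mu_s)\big)\\
&-U'(s,X_s^x+z,\mu_s)\cdot v^{U'}(s,X_s^x,\mu_s)\Big\}ds\Big].
\end{aligned}
$$

Differentiate at $z=0$. The terms containing $\partial_xU'$ cancel, leaving $U'=\mathcal TU'$. By (17), $U'=U$ wherever both are defined.

Since $DU'$ is bounded, (ii) forces $t_*<0$. The displayed formula at $z=0$ then determines $V'$ uniquely.

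**Step 5: the equilibrium system.** Suppose $t_*<0$. By (7) and (9), the flow of $U$ together with $P_t=U(t,X_t,\mu_t)$ solves (2).

For any solution of (2), put $\hat P_t=U(t,X_t,\mu_t)$. By (7), (9) and the boundedness of $DU$, the drift of $\hat P-P$ is bounded by

$$C\big(|\hat P_t-P_t|+\mathbb E[\,|\hat P_t-P_t|\mid W^0]\big).$$

Also $\hat P_T=P_T$. Hence $\mathbb E|\hat P_t-P_t|\le C\int_t^T\mathbb E|\hat P_s-P_s|ds$, so $P=\hat P$. The process $X$ then solves the Lipschitz equation (8) and is unique. ∎
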